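# Calculable CP Phases and Parameter-Free Lepton Mixing from T′

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine when a finite family symmetry combined with generalised CP is broken geometrically, and apply the result to the group $T'$. We give a necessary and sufficient condition for CP violating phases to be calculable at all orders of the scalar potential, and solve it for doublets and for triplets of every finite group. The $T'\rtimes H_{\rm CP}$ lepton model of Girardi, Meroni, Petcov and Spinrath turns out to conserve CP once its couplings are made CP invariant. We construct a supersymmetric model with the same family group in which CP is broken with calculable phases and the mixing matrix contains no continuous parameter. It gives
$$\tan^2\theta_{13}=\frac{2-\sqrt3}{12},\qquad \sin^2\theta_{12}=\frac{7-2\sqrt3}{12},\qquad \sin^2\theta_{23}=\frac{10+\sqrt3}{24},\qquad \delta\simeq257^\circ .$$
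All four values lie in the $2\sigma$ ranges of a December 2026 global fit. Every superpotential operator allowed by the symmetries is admitted. We also obtain the Majorana phases and the effective mass in neutrinoless double beta decay.

## 1 Introduction

A theory of lepton flavour should explain the values of the mixing angles and predict the CP violation (CPV) phases. Two of the angles are now known to about one per cent, so a model that fixes them can be tested sharply.

We write the PMNS matrix in the standard form [1],
$$U=U_e^\dagger U_\nu=V(\theta_{12},\theta_{23},\theta_{13},\delta)\,{\rm diag}(1,e^{i\alpha_{21}/2},e^{i\alpha_{31}/2}),\tag{1.1}$$
where $U_e$ and $U_\nu$ diagonalise the charged lepton and neutrino mass matrices. Table 1 lists the results of two global analyses that include the 207-day JUNO data [2].

| Parameter | Best fit $\pm1\sigma$ [3] | $2\sigma$ range [4] | This work |
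|---|---|---|---|
| $\sin^2\theta_{12}$ | $0.3039^{+0.0054}_{-0.0055}$ | 0.2922–0.3149 | 0.2947 |
| $\sin^2\theta_{13}$ | $0.02240^{+0.00052}_{-0.00057}$ | 0.02101–0.02320 | 0.02184 |
| $\sin^2\theta_{23}$ | $0.480^{+0.076}_{-0.015}$ | 0.454–0.576 | 0.489 |
| $\delta/^\circ$ | $207^{+24}_{-38}$ | 155–278 | 257 |

**Table 1.** Mixing parameters for normal ordering. From [3] we quote the analysis "with ATM-IC23".

CP violation is called geometrical if the phases of the vacuum expectation values (vevs) that cause it are independent of the couplings. The first example was based on $\Delta(27)$ [5]. It was extended to $\Delta(54)$ and to non-renormalisable potentials in [6], and further examples were given in [7]. Calculable phases have been related to vertices of the orbit space [8] and to outer automorphisms [9]. General conditions for the phenomenon were left open in [9] and again in [10], where renormalisable potentials for one or two triplets of $\Delta(3n^2)$ and $\Delta(6n^2)$ were surveyed.

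Chen and Mahanthappa proposed that the complex Clebsch–Gordan (CG) coefficients of $T'$ are the origin of CP violation [11]. After the consistency conditions for generalised CP were formulated [12], Girardi, Meroni, Petcov and Spinrath presented a $T'\rtimes H_{\rm CP}$ lepton model with vacuum alignment as a realisation of geometrical CP violation [13]. Their model has 19 flavons and a messenger sector that removes unwanted operators. It fits the three angles with three parameters, and $\delta$ then follows from the sum rule of [14]. It was later stressed that $T'$ admits a basis with real CG coefficients [15].

More recent models have fewer parameters. Residual flavour and CP symmetries typically leave one or two in the mixing matrix (see [16] for their present status). In Littlest Seesaw models the angles depend on at least one continuous ratio [17]. The closest predecessor of our model, as regards predictivity, is that of Krishnan [18], which fixes all the angles. A variant with a fitted $\mu$–$\tau$ rotation appeared in [19]. Both have $|U_{e1}|^2=2/3$ and hence $\sin^2\theta_{12}=0.318$, outside the $2\sigma$ range of Table 1.

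In Section 2 we re-examine the CP properties of the model of [13], derive the condition for geometrical CP violation, and classify its solutions. In Section 3 we construct a $T'\rtimes H_{\rm CP}$ model with seven flavons in which all three fitted mixing parameters of [13] are eliminated. The Appendices contain our conventions for $T'$ and the proof of the classification.

## 2 Generalised CP and Calculable Phases

Let $G$ be a finite family group, and let the flavons $\phi_a$ lie in irreducible representations $V_a$. As in [13], CP acts as $\phi_a\to X_a\phi_a^*$ and is consistent with $G$ in the sense of [12]. We denote by $\Gamma$ the finite group generated by $G$, the Abelian shaping symmetries and CP. Its unitary elements are the family and shaping transformations. Its antiunitary elements are the CP transformations of the theory. Throughout, $\omega=e^{2\pi i/3}$.

### 2.1 The phases of the couplings

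If one CP transformation leaves both the Lagrangian and the vevs invariant, there is no CP violation. In [13] the vevs are invariant under the imposed CP, and yet $\delta\simeq\pm\pi/2$ is obtained. The discrepancy can be traced to one equation.

Suppose that ${\rm CP}[\mathcal O]=\beta\,\mathcal O^*$. Then $\lambda\mathcal O+{\rm h.c.}$ is invariant if and only if
$$\lambda\beta=\lambda^* .\tag{2.1}$$
Section 2.2 of [13] uses $\lambda=\beta\lambda^*$ instead, which reverses the sign of $\arg\lambda$.

The two Yukawa operators of that model containing $(\psi'\psi'')_{\mathbf 3}$ have $\beta=-i$. By (2.1) their coefficients are real multiples of $e^{i\pi/4}$. With the factor $e^{-i\pi/4}$ used in [13], both terms are odd under CP. Correcting the factor multiplies the contributions $ib$ and $ik$ to the Yukawa matrix $Y_e$ of [13] by $i$, and these are its only physical phases. Then $Y_e^\dagger Y_e$ is real. The neutrino mass matrix is real as well, so $\sin\delta=0$.

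The Dirac phase found in [13] therefore comes from explicit CP breaking. We now ask what spontaneous geometrical breaking requires.

### 2.2 Conditions for geometrical CP violation

Consider a minimum $v=(v_a)$ of a $\Gamma$-invariant potential, with invertible Hessian and all $v_a\ne0$. We call the list of rays $\mathbb Cv_a$ its *alignment*, and use the following terms.

- The phases are *calculable* if, in a fixed basis, the relative phases of the components of each $v_a$ do not change when sufficiently small invariant operators of any dimension are added to the potential.
- The alignment *violates CP* if no antiunitary element of $\Gamma$ fixes all its rays.
- Let $K\subset G$ be the subgroup fixing all the rays. The alignment is *rigid* if each ray is an isolated fixed point of $K$. Equivalently, the character of $K$ carried by $v_a$ occurs only once in $V_a$.

**Theorem 1.** *A minimum with a CP violating alignment can have calculable phases only if the alignment is rigid. Conversely, suppose that each multiplet has its own shaping symmetry $Z_n$, where $g^n=1$ for all $g\in G$. Then every rigid alignment occurs, with calculable phases, at the global minimum of an invariant polynomial potential.*

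The argument adapts Michel's theory of critical orbits [20].

*Proof.* Let $H\subset\Gamma$ be the subgroup leaving $v$ invariant, and $V^H$ the space of field values invariant under $H$. After a small perturbation there is a unique critical point near $v$. By uniqueness it lies in $V^H$.

Every point of $V^H$ near $v$ arises in this way. Given $u\in V^H$, take a real polynomial whose gradient is $u$ at $v$ and zero at the other points of the finite orbit $\Gamma v$. Its average over $\Gamma$ is invariant, and its gradient at $v$ is a non-zero multiple of $u$. The Hessian is invertible and commutes with $H$, so it maps $V^H$ onto itself. The claim follows from the inverse function theorem.

If the alignment violates CP, then $H$ is unitary and $V^H=\bigoplus_aV_a^H$ is a complex vector space. The ratio of two components of $\phi_a$ is a holomorphic function on it, and a holomorphic function with constant phase is constant. Calculability thus requires $V_a^H=\mathbb Cv_a$. Any vector of $V_a$ with the same $K$-character as $v_a$ belongs to $V_a^H$, so the alignment is rigid.

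For the converse, the shaping symmetry can compensate the phases by which $K$ acts on the $v_a$. Rigidity then gives $V_a^H=\mathbb Cv_a$, so the rays cannot move. The invariant potential $\prod_{u\in\Gamma v}\|\phi-u\|^2$ has its global minima exactly on $\Gamma v$, with invertible Hessian. ∎

The proof also shows that the overall phase of a multiplet is never protected once all CP transformations are broken. This is why only the rays enter the definitions.

### 2.3 Doublets and triplets of finite groups

Take any number of flavons in the same irreducible doublet or triplet, up to multiplication by singlets. Only the groups $\bar G\subset\bar\Gamma$ of transformations induced on rays matter.

**Doublets.** The rays form a sphere. Unitary elements act on it as rotations and antiunitary elements as improper rotations. The rigid rays are the poles of the rotation axes, and a pole conserves CP exactly when it lies on a mirror plane of $\bar\Gamma$. The possible point groups are $D_{nh}$, $D_{nd}$, $T_d$, $T_h$, $O_h$ and $I_h$. Hence CP is violated geometrically only by the transverse two-fold axes of $D_{nd}$ and the three-fold axes of $T_h$.

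**Triplets.** Two distinct rays of a rigid alignment carry different characters of $K$. They are therefore orthogonal, and the ray orthogonal to both carries a third character. So it suffices to consider single rays and *frames*, by which we mean triples of orthogonal rays.

Let $E$ permute the three components cyclically, let $P$ exchange the last two, and let $C$ be complex conjugation. Let $\mathbb T$ be the group of diagonal unitary matrices modulo a common phase, written additively. We identify $t\in\mathbb T$ with the ray through $t(1,1,1)^T$.

The map $t\mapsto t-Et$ of $\mathbb T$ is onto, and its kernel is generated by $w=(1,\omega,\omega^2)$. For a non-trivial finite $E$-invariant subgroup $A\subset\mathbb T$, we define
$$A'=\{t\in\mathbb T:\ t-Et\in A\},\qquad A'/A\cong Z_3 .\tag{2.2}$$
If $A$ is also invariant under $P$, then $P$ acts on $A'/A$ as a sign, which we call $\sigma$.

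**Theorem 2.** *Up to a change of basis, every pair $\bar G\subset\bar\Gamma$ acting on an irreducible triplet appears in Table 2. A rigid alignment violates CP if and only if it contains a ray from the third column, or at least two rays of a frame from the fourth.*

| $\bar G$ | CP | CP violating rays | Further CP violating frames |
|---|---|---|---|
| $A\rtimes\langle E\rangle$ | $C$ | $A'\setminus A$ | $\{t,t+w,t-w\}$, $t\in A'$ |
| $A\rtimes\langle E\rangle$ | $PC$ | $A'\setminus A$ if $\sigma=+1$, otherwise none | the coordinate frame |
| $A\rtimes\langle E,P\rangle$ | $C$ | $A'\setminus A$ if $\sigma=+1$, otherwise none | none |
| $\Sigma(36)$ | $C$ | none | none |
| $\Sigma(36)$ | of order 8 | all rigid rays outside the orbit of $(0,1,-1)$ | none |
| $\Sigma(72)$ | $C$ | the orbits of $(\omega^{\pm1}(1+\sqrt3),1,1)$ | none |
| $\Sigma(60)$, $\Sigma(216)$ | any | none | none |
| $\Sigma(168)$ | any | none | eigenframes of Klein subgroups |
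| $\Sigma(360)$ | any | eigenvectors of elements of order 3 | eigenframes of Klein subgroups |

**Table 2.** All cases of geometrical CP violation by triplets.

The proof is given in Appendix B.

For the defining triplets of $\Delta(3m^2)$ and $\Delta(6m^2)$, the quotient $A'/A$ is generated by $(e^{2\pi i/m},1,1)$ if $3$ divides $m$, and by $w$ otherwise. The signs are $\sigma=+1$ and $\sigma=-1$, respectively. Thus these triplets of $\Delta(6m^2)$ can break CP geometrically if and only if $3$ divides $m$.

The case $m=3$ is the vacuum of [5, 6], and other special cases of the first rows occur in [10]. To our knowledge the entries for the $\Sigma$ groups and the completeness of the table are new.

### 2.4 Consequences for T′

In the basis of Appendix A, the CP symmetry of [13] is complex conjugation, up to a group element.

**Corollary.** *For this CP symmetry, a rigid alignment of $T'$ doublets and triplets violates CP if and only if it contains no doublet and at least two of the rays $(1,1,1)$, $(1,\omega,\omega^2)$, $(1,\omega^2,\omega)$.*

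*Proof.* The image of $K$ in $A_4$ is $Z_2$, $Z_3$ or the Klein group. In the first two cases, after a $T'$ transformation, the rays are non-degenerate eigenvectors of $S$ or of $T$. These are real. In the last case $K=Q_8$, which fixes no doublet ray. On triplets it singles out the frame above, in which CP acts as $PC$. The second row of Table 2 then applies, with $\sigma=-1$. ∎

Even this case cannot be the full vacuum of a realistic model with a lepton triplet. The unbroken group $H$ would contain an element that is not a multiple of the identity on the leptons. That element would commute with both $Y_e^\dagger Y_e$ and $M_\nu^\dagger M_\nu$, forcing zeros in $U$.

A viable $T'$ model must therefore protect its phases by something other than an unbroken subgroup. We use the holomorphy of the superpotential, in the spirit of [21].

## 3 The Model

The model is supersymmetric, with the Standard Model gauge group, the family symmetry $T'\rtimes H_{\rm CP}$, an $R$-symmetry and a shaping symmetry $Z_{12}^7$. The fields are listed in Table 3. Our CG coefficients are real, so CP makes all couplings real.

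| Type | $U(1)_R$ | Fields and $T'$ representations |
|---|---|---|
| Flavons | 0 | $\psi,\chi,\chi',\eta,\eta'\sim\mathbf2$; $\ \Phi\sim\mathbf3$; $\ \zeta\sim\mathbf1$ |
| Higgs fields | 0 | $H_u,H_d\sim\mathbf1$ |
| Matter | 1 | $L,N\sim\mathbf3$; $\ e^c\sim\mathbf1'$; $\ \mu^c\sim\mathbf1''$; $\ \tau^c\sim\mathbf1$ |
| Driving fields | 2 | $D_1,D_2\sim\mathbf1'$; $\ D_3\sim\mathbf1''$; $\ D_4,\dots,D_7\sim\mathbf1$; $\ B_1,\dots,B_7\sim\mathbf1$ |

**Table 3.** The fields of the model.

Each $Z_{12}$ counts one of the seven flavons modulo 12. The Higgs fields and the $B_a$ are neutral. The other fields carry the charges that make (3.1) and (3.5) invariant. In particular, $L$ and $N$ carry $+\frac12$ and $-\frac12$ units of both $\eta$ and $\eta'$ number, so on the matter fields the shaping group is extended by lepton parity.

Flavons are measured in units of the cut-off $\Lambda$, and $\epsilon$ denotes the size of their vevs. Typical values are $\epsilon\sim0.1$ and $\Lambda\sim10^{16}$ GeV.

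### 3.1 The Flavon Sector

We label the ray of a doublet $x=(x_1,x_2)$ by $p_x=\sqrt2\,x_2/x_1$. One doublet forms exactly two singlets of degree four, $f$ and $g$, and one of degree six, $h$ (Appendix A). Their zeros are simple, and are the vertices of two tetrahedra and an octahedron:
$$f:\ p=\infty,\ \omega^k;\qquad g:\ p=0,\ -2\omega^k;\qquad h:\ p=(1\pm\sqrt3)\,\omega^k\qquad(k=0,1,2).$$

Omitting an irrelevant coefficient for each $D_i$, the flavon superpotential is
$$\begin{aligned}\frac{\mathcal W_f}{\Lambda^2}={}&D_1f(\psi)+D_2f(\chi)+D_3\,g(\chi')+D_4h(\eta)+D_5h(\eta')\\&+D_6\big(\Phi\,(\psi\chi)_{\mathbf3}\big)_0+D_7\big(\Phi\,(\chi'\eta)_{\mathbf3}\big)_0+\sum_{a=1}^7B_a\Big(\sum_{b=1}^7I_{ab}(\phi_b)-\kappa_a\Big).\end{aligned}\tag{3.1}$$
Here $I_{ab}$ is a general invariant of degree 12 in the $b$-th flavon, and $\kappa_a=O(\epsilon^{12})$. Alignment by orthogonality conditions is a standard device [22], and the $B_a$ terms are of the type used in [23]. In our model the phases fixed by the $B_a$ play no physical role.

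Each $D_i$ term is the only contraction of its fields. Its degree in every flavon is below 12, so any other operator containing $D_i$ has at least twelve more flavons. The next operators containing $B_a$ have degree 24. All omitted terms are therefore of relative order $\epsilon^{12}$.

The $F$-terms of $D_1,\dots,D_5$ place each doublet at a vertex. We choose the solution
$$p_\psi=\infty,\quad p_\chi=\omega,\quad p_{\chi'}=-2\omega,\quad p_\eta=1+\sqrt3,\quad p_{\eta'}=1-\sqrt3 .\tag{3.2}$$
By (A.3), the $F$-terms of $D_6$ and $D_7$ then read
$$\Phi_0-\omega\Phi_1=0,\qquad(1+\sqrt3-2\omega)\,\Phi_0+2(1+\sqrt3)\,\omega\,\Phi_1+2\Phi_2=0 .\tag{3.3}$$
Their solution is
$$\langle\Phi\rangle\propto(\omega,\,1,\,-z),\qquad z=\tfrac32(1+\sqrt3)\,\omega-\omega^2=\frac{-(1+3\sqrt3)+i\,(9+5\sqrt3)}4 .\tag{3.4}$$

Seven complex normalisations $s_b$ remain. On each ray some invariant of degree 12 is non-zero: $h^2$ on the tetrahedra, $f^3$ on the octahedron, $(\Phi\Phi)_0^6$, and $\zeta^{12}$. The $F$-terms of the $B_a$ are thus seven linear equations for the $s_b^{12}$. For generic couplings they have a unique solution, with all $s_b\ne0$.

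In total we have 14 equations for 14 flavon components. Their Jacobian is block triangular. It is invertible because the zeros (3.2) are simple, the two equations (3.3) are independent, and the last linear system is non-singular. It follows that:

1. the $F$-terms of the flavons force all driving fields to vanish;
2. the flavon and driving sector has no flat direction at this supersymmetric vacuum;
3. by the implicit function theorem, the omitted operators shift (3.2) and (3.4) only at order $\epsilon^{12}$.

Like other discrete alignment potentials, (3.1) has further degenerate vacua, corresponding to other choices of vertices. We selected (3.2) with the measured angles in view. This discrete choice is an input of the model.

### 3.2 The Matter Sector

By the same counting, the complete matter superpotential, up to relative order $\epsilon^{12}$, is
$$\begin{aligned}\mathcal W_m={}&\Big[y_e\,\zeta^3e^c\big(L(\psi\psi)_{\mathbf3}\big)_2+y_\mu\,\zeta^2\mu^c(L\Phi)_1+y_\tau\,\tau^c\big(L(\psi\psi)_{\mathbf3}\big)_0\Big]H_d\\&+y_\nu(NL)_0H_u+\Lambda\Big[\lambda_1(NN)_0(\eta\eta')_{\mathbf1}+\lambda_3\big((NN)_{\mathbf3}(\eta\eta')_{\mathbf3}\big)_0\Big].\end{aligned}\tag{3.5}$$
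The Weinberg operator needs at least 22 flavons. No messenger sector is required to select contractions.

#### 3.2.1 The Charged Lepton Sector

Since $(\psi\psi)_{\mathbf3}\propto(0,0,1)$, the Yukawa matrix in the right-left convention is
$$Y_e=\begin{pmatrix}a&0&0\\ b&b\,\omega&-b\,z\\0&c&0\end{pmatrix},\qquad a\sim\epsilon^5,\quad b\sim\epsilon^3,\quad c\sim\epsilon^2 .\tag{3.6}$$
The phases of $a,b,c$ are absorbed by the right-handed fields, and their moduli are fixed by the three charged lepton masses.

The vector $(z,0,1)^T$ is annihilated by the second and third rows. It is therefore the electron eigenvector of $Y_e^\dagger Y_e$, up to terms of order $m_e^2/m_\mu^2$. Put $\mathcal N=1+|z|^2=(25+12\sqrt3)/2$. Then
$$U_e=\frac1{\sqrt{\mathcal N}}\begin{pmatrix}z&-1&0\\0&0&\sqrt{\mathcal N}\\1&\bar z&0\end{pmatrix}.\tag{3.7}$$
In this basis, and neglecting $a$, the $\mu$–$\tau$ block of $Y_e^\dagger Y_e$ has diagonal entries $\mathcal N|b|^2$ and $|c|^2+|b|^2$. Its off-diagonal entry has modulus $\sqrt{\mathcal N}|b|^2$. The remaining rotation angle is thus $m_\mu^2/(\sqrt{\mathcal N}m_\tau^2)\simeq7\times10^{-4}$.

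We neglect this rotation. It leaves $\theta_{12}$ and $\theta_{13}$ unchanged, and it moves $\sin^2\theta_{23}$ by less than $10^{-3}$ and $\delta$ by less than $0.1^\circ$.

#### 3.2.2 The Neutrino Sector

Both parts of $\mathbf2\otimes\mathbf2=\mathbf1\oplus\mathbf3$ contribute. From (3.2) and (A.3),
$$(\eta\eta')_{\mathbf3}=\eta_1\eta_1'\,(1,1,1),\qquad(\eta\eta')_{\mathbf1}=-\sqrt6\,\eta_1\eta'_1 .$$
The common phase is unphysical, so
$$M_R=\begin{pmatrix}2Z+X&-Z&-Z\\-Z&2Z&X-Z\\-Z&X-Z&2Z\end{pmatrix},\qquad M_D=m_D\begin{pmatrix}1&0&0\\0&0&1\\0&1&0\end{pmatrix},\tag{3.8}$$
with $X$ and $Z$ real. These are the matrices of [24], which were also used in [13]. Here $X/Z$ is real without any alignment of phases, because both terms contain the same two flavons.

The type I see-saw matrix $M_\nu=-M_D^TM_R^{-1}M_D$ is diagonalised by the tri-bimaximal vectors
$$\tfrac1{\sqrt6}(2,-1,-1),\qquad\tfrac1{\sqrt3}(1,1,1),\qquad\tfrac1{\sqrt2}(0,-1,1).\tag{3.9}$$
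Up to a common sign, its eigenvalues are
$$(\mu_1,\mu_2,\mu_3)=m_D^2\left(\frac1{3Z+X},\ \frac1X,\ \frac1{3Z-X}\right).$$
We take $\mu_1>0$. The masses are $m_i=|\mu_i|$, and a column of $U_\nu$ acquires a factor $i$ when $\mu_i<0$.

### 3.3 Geometrical CP violation and corrections

The Lagrangian is CP invariant, and we find $J_{\rm CP}\ne0$ below. CP is therefore broken spontaneously. The rays of $\psi,\eta,\eta'$ are real, and the physical phases come from the positions of $\chi$ and $\chi'$ relative to them. These positions are zeros of polynomials determined by $T'$, so the phases are independent of the superpotential couplings.

The angles and $\delta$ would in fact be the same for arbitrary complex couplings, since (3.7) and (3.9) do not depend on them. This realises the group-theoretical origin of the Dirac phase sought in [11] in a basis-independent way. Real couplings are needed only to fix the Majorana phases and the mass scale.

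Theorem 1 concerns arbitrary perturbations of the scalar potential, whereas the protection here relies on supersymmetry. Soft terms shift the alignment by amounts suppressed by the ratio of the soft scale to the flavon masses.

The $F$-term equations do not involve the Kähler potential, but the normalisation of $L$ does. Non-canonical kinetic terms can change the mixing at order $\epsilon^2$ [25]. For coefficients of order one this can exceed the present error on $\theta_{13}$. As in [13], we quote results for canonical kinetic terms and neglect renormalisation group running.

### 3.4 Predictions

The twelve lepton observables depend on five real parameters: $|a|$, $|b|$, $|c|$, $m_D^2/Z$ and $X/Z$. They are fixed by the charged lepton masses and the two neutrino mass squared differences. The model of [13] has eight.

#### 3.4.1 Absolute Neutrino Mass Scale

The eigenvalues obey $1/\mu_1-1/\mu_3=2/\mu_2$. As in [13], this allows two spectra with normal ordering (NO) and one with inverted ordering (IO):
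$$\text{NO A: }\frac1{m_1}=\frac2{m_2}+\frac1{m_3},\qquad\text{NO B: }\frac1{m_1}=\frac2{m_2}-\frac1{m_3},\qquad\text{IO: }\frac1{m_3}=\frac1{m_1}+\frac2{m_2}.\tag{3.10}$$
The signs of $(\mu_2,\mu_3)$ are $(+,+)$, $(+,-)$ and $(-,+)$, respectively.

Table 4 gives the solutions for the best fit values of [3]. For NO these are $\Delta m^2_{21}=7.451\times10^{-5}\,{\rm eV}^2$ and $\Delta m^2_{31}=2.514\times10^{-3}\,{\rm eV}^2$. For IO they are $\Delta m^2_{21}=7.438\times10^{-5}\,{\rm eV}^2$ and $\Delta m^2_{32}=-2.526\times10^{-3}\,{\rm eV}^2$. Both global fits prefer NO.

#### 3.4.2 The Mixing Angles and Dirac CPV Phase

Equations (3.7) and (3.9) give
$$U=\begin{pmatrix}\dfrac{2\bar z-1}{\sqrt{6\mathcal N}}&\dfrac{\bar z+1}{\sqrt{3\mathcal N}}&\dfrac1{\sqrt{2\mathcal N}}\\[2mm]-\dfrac{z+2}{\sqrt{6\mathcal N}}&\dfrac{z-1}{\sqrt{3\mathcal N}}&\dfrac z{\sqrt{2\mathcal N}}\\[2mm]-\dfrac1{\sqrt6}&\dfrac1{\sqrt3}&-\dfrac1{\sqrt2}\end{pmatrix}Q_\nu ,\tag{3.11}$$
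where the diagonal matrix $Q_\nu$ contains the factors $i$ mentioned above. Using $2\mathcal N-1=12(2+\sqrt3)$ and $|z+1|^2=\frac32(8+3\sqrt3)$, we find
$$\tan^2\theta_{13}=\frac1{2\mathcal N-1}=\frac{2-\sqrt3}{12},\qquad\sin^2\theta_{13}=0.02184,\tag{3.12}$$
$$\sin^2\theta_{12}=\frac{2|z+1|^2}{3(2\mathcal N-1)}=\frac{7-2\sqrt3}{12}=0.2947,\tag{3.13}$$
$$\sin^2\theta_{23}=\frac{\mathcal N-1}{2\mathcal N-1}=\frac{10+\sqrt3}{24}=0.4888 .\tag{3.14}$$
The rephasing invariant is
$$J_{\rm CP}={\rm Im}\,(U_{\tau1}U_{e2}U_{\tau2}^*U_{e1}^*)=-\frac{{\rm Im}\,z}{6\mathcal N}=-\frac{9+5\sqrt3}{12\,(25+12\sqrt3)}=-0.0321,\tag{3.15}$$
which gives $\sin\delta=-0.976$. With $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$, the condition $|U_{\tau1}|^2=|s_{12}s_{23}-c_{12}c_{23}s_{13}e^{i\delta}|^2=1/6$ gives $\cos\delta=-0.219$. Hence
$$\delta=257.3^\circ .\tag{3.16}$$
The CP conjugate vacuum has the same angles and $\delta=102.7^\circ$, which the data disfavour.

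These values satisfy the sum rule of [14] used in [13], but the three angles entering it are now outputs. As Table 1 shows, all four quantities lie within the $2\sigma$ ranges of [4]. Relative to the best fit of [3], $\sin^2\theta_{12}$ is low by $1.7\sigma$ and $\sin^2\theta_{13}$ by $1.0\sigma$. For comparison, the value $\sin^2\theta_{12}=0.318$ of [18, 19] is high by about $2.6\sigma$.

#### 3.4.3 The Majorana CPV Phases and the Effective Majorana Mass

We have $\arg(2\bar z-1)=-114.90^\circ$ and $\arg(\bar z+1)=-97.09^\circ$. For $Q_\nu=1$, comparing the first row of (3.11) with (1.1) gives
$$\alpha_{21}=2\arg\frac{\bar z+1}{2\bar z-1}=35.6^\circ,\qquad\alpha_{31}-2\delta=-2\arg(2\bar z-1)=229.8^\circ .\tag{3.17}$$
A negative $\mu_i$ adds $180^\circ$ to $\alpha_{i1}$. The effective mass in neutrinoless double beta decay is
$$|\langle m\rangle|=\frac1{6\mathcal N}\left|\mu_1(2z-1)^2+2\mu_2(z+1)^2+3\mu_3\right| .\tag{3.18}$$

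| Spectrum | $m_1$ | $m_2$ | $m_3$ | $\sum m_i$ | $\alpha_{21}$ | $\alpha_{31}$ | $\lvert\langle m\rangle\rvert$ |
|---|---|---|---|---|---|---|---|
| NO A | 4.42 | 9.70 | 50.3 | 64.5 | $35.6^\circ$ | $24.5^\circ$ | 4.7 |
| NO B | 5.80 | 10.40 | 50.5 | 66.7 | $35.6^\circ$ | $204.5^\circ$ | 7.6 |
| IO | 52.6 | 53.3 | 17.7 | 123.5 | $215.6^\circ$ | $24.5^\circ$ | 25.3 |

**Table 4.** Masses in meV and Majorana phases modulo $360^\circ$ in the vacuum (3.2).

## 4 Summary and Conclusions

We have shown that a CP violating alignment can have calculable phases at all orders of a general scalar potential exactly when it is rigid. We listed all such alignments for doublets and for triplets of finite groups. New cases occur for $\Sigma(72)$, $\Sigma(168)$ and $\Sigma(360)$, among others, while the triplets of $S_4$, $A_5$ and $\Sigma(216)$ admit none.

For the CP symmetry of [13], no rigid alignment containing a $T'$ doublet violates CP, and the vacuum of that paper conserves it. Holomorphy nevertheless allows geometrical CP violation with the same family group. In our model five doublets sit at vertices of the polyhedra associated with $T'$. They determine the three angles and $\delta$ and, for each allowed spectrum, both Majorana phases. Higher superpotential operators enter only at relative order $\epsilon^{12}$.

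The results rest on a discrete choice of vacuum and on small corrections to the kinetic terms, and the shaping group is larger than that of [13]. The most immediate test is the solar angle. JUNO is expected to measure $\sin^2\theta_{12}$ to about $0.5\%$, which will distinguish (3.13) from the present central value.

## Appendix A: Conventions for T′

The generators obey $S^4=T^3=(ST)^3=1$, with $S^2$ central. On $\mathbf1,\mathbf1',\mathbf1''$ we have $S=1$ and $T=1,\omega,\omega^2$. For the doublet and the triplet we take
$$S_{\mathbf2}=\frac i{\sqrt3}\begin{pmatrix}-1&\sqrt2\\\sqrt2&1\end{pmatrix},\quad T_{\mathbf2}=\begin{pmatrix}\omega^2&0\\0&\omega\end{pmatrix},\qquad S_{\mathbf3}=\frac13\begin{pmatrix}-1&2&2\\2&-1&2\\2&2&-1\end{pmatrix},\quad T_{\mathbf3}={\rm diag}(1,\omega,\omega^2).\tag{A.1}$$
The other doublets are $\mathbf2\otimes\mathbf1'$ and $\mathbf2\otimes\mathbf1''$. Complex conjugation maps $(S,T)$ to $(S^3,T^2)$. This is the automorphism called $v$ in [13], which differs from the one used there by an inner automorphism.

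Triplet components are labelled $0,1,2$, with indices taken modulo 3. The singlet contractions and the symmetric triplet are
$$(ab)_k=\sum_{i+j\equiv k}a_ib_j,\qquad(aa)_{\mathbf3}=(a_0^2-a_1a_2,\ a_2^2-a_0a_1,\ a_1^2-a_0a_2),\tag{A.2}$$
where $(ab)_k$ has $T=\omega^k$. For two doublets,
$$(xy)_{\mathbf1}=x_1y_2-x_2y_1,\qquad(xy)_{\mathbf3}=\Big(\frac{x_1y_2+x_2y_1}{\sqrt2},\ x_1y_1,\ -x_2y_2\Big)\propto(p_x+p_y,\ 2,\ -p_xp_y).\tag{A.3}$$

The symmetric powers decompose as ${\rm Sym}^4\mathbf2=\mathbf1'\oplus\mathbf1''\oplus\mathbf3$ and ${\rm Sym}^6\mathbf2=\mathbf1\oplus\mathbf3\oplus\mathbf3$. Their singlets are Klein's forms [26]. With $t=(xx)_{\mathbf3}$, they are
$$\begin{aligned}f&=(tt)_2=x_1^4-2\sqrt2\,x_1x_2^3&&\sim\mathbf1'',\\ g&=(tt)_1=x_2^4+2\sqrt2\,x_1^3x_2&&\sim\mathbf1',\\ h&=\big(t\,(tt)_{\mathbf3}\big)_0=x_1^6+5\sqrt2\,x_1^3x_2^3-x_2^6&&\sim\mathbf1 .\end{aligned}\tag{A.4}$$
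For $x_1=1$ they are proportional to $p^3-1$, $p(p^3+8)$ and $p^6-20p^3-8$, respectively.

## Appendix B: Proof of Theorem 2

All groups in this Appendix act on rays. We use three known results.

**(a)** A finite irreducible subgroup of $PU(3)$ either permutes the rays of a frame, or is one of $\Sigma(36)$, $\Sigma(72)$, $\Sigma(216)$, $\Sigma(60)\cong A_5$, $\Sigma(168)\cong PSL(2,7)$ and $\Sigma(360)\cong A_6$ [27].

**(b)** The normaliser of $\Delta=\langle w,E\rangle\cong\mathbb F_3^2$ among unitary and antiunitary maps is $\mathbb F_3^2\rtimes GL(2,3)$. The antiunitary elements are those whose linear part has determinant $-1$ [28]. Such a linear part is either a reflection, or has order eight and fixes no line. The groups $\Sigma(36)$, $\Sigma(72)$ and $\Sigma(216)$ have linear parts $\langle F\rangle\cong Z_4$, $Q_8$ and $SL(2,3)$, where $F_{jk}=\omega^{jk}/\sqrt3$. The four lines of $\mathbb F_3^2$ correspond to the four eigenframes of elements of $\Delta$.

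**(c)** In the triplets of the three simple groups, the involutions are the only non-trivial elements with a repeated eigenvalue, and only elements of order three are traceless. The two classes of order five have traces $(1\pm\sqrt5)/2$, and those of order seven have traces $(-1\pm i\sqrt7)/2$. The automorphisms act as follows [29]:

- The outer automorphism of $A_5$ exchanges the two classes of order five.
- The outer automorphism of $PSL(2,7)$ exchanges the two classes of order seven and the two classes of Klein subgroups.
- An outer automorphism of $A_6$ that fixes the classes of order five exchanges the two classes of order three and the two classes of Klein subgroups.

We also use repeatedly that an antiunitary element fixing an alignment must normalise its stabiliser $K$.

### B.1 Groups that permute a frame

*The group $\bar\Gamma$ also permutes a frame.* This is clear if $\bar G$ permutes only one. Suppose it permutes two, with pointwise stabilisers $A_1$ and $A_2$. These are non-trivial by irreducibility.

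A non-trivial normal subgroup that is diagonal in one of these frames has three distinct characters there, since $\bar G$ permutes them transitively. It therefore fixes no other ray, and so $A_1\cap A_2=1$. Then $A_1$ embeds as an Abelian normal subgroup of the transitive group $\bar G/A_2\subset S_3$. It has order three, so $A_1=\langle w\rangle$, and $\bar G$ is $\Delta$ or $\Delta\rtimes Z_2$. By (b), the linear part of CP squares to $\pm1$ and is a reflection. It fixes a line, and $\bar\Gamma$ permutes the corresponding frame.

*Normal form.* The group $\bar\Gamma$ acts on $\mathbb T$ by affine maps. Put $A=\bar G\cap\mathbb T$. After a diagonal change of basis, $\bar G$ contains $E$.

The set $A'$ consists of the fixed points of the elements $aE^{\pm1}$ with $a\in A$. It splits into three orbits $A'/A$ of the normal subgroup $A\rtimes\langle E\rangle$. The quotient of $\bar\Gamma$ by this subgroup has order two or four, so it fixes one of the three orbits. Move the origin $(1,1,1)$ into that orbit. Then $\bar\Gamma$ is the semi-direct product of $A$ with the stabiliser of the origin, which is $\langle E,C\rangle$, $\langle E,PC\rangle$ or $\langle E,P,C\rangle$. These are the first three rows of Table 2.

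We now sort the rigid rays by their number of vanishing components.

*Two zeros.* Each coordinate ray is fixed by $C$ or by a conjugate of $PC$. The coordinate frame is fixed pointwise only by a diagonal antiunitary element, which exists in the first and third rows but not in the second.

*No zero.* No non-trivial element of $A$ fixes such a ray, so $K$ embeds in $S_3$. An involution of the form $aP$ has its non-degenerate eigenvector in the plane of the last two components. Rigidity therefore requires $K$ to contain some $aE$. The rigid rays are thus the points of $A'$, and the rigid frames containing them are $\{t,t+w,t-w\}$.

On $A'/A$, the elements $E$, $C$ and $PC$ act as $+1$, $-1$ and $-\sigma$. Rays in $A$ always conserve CP. Rays in $A'\setminus A$ do so exactly when $PC\in\bar\Gamma$ and $\sigma=-1$. Further, $C$ maps $w$ to $-w$, while $PC$ and $E$ fix $w$. A frame $\{t,t\pm w\}$ therefore conserves CP exactly when $t$ is fixed by an element $aE^kPC$.

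*One zero.* Diagonal elements cannot isolate such a ray, so $K$ contains an odd permutation and we are in the third row. Up to $E$, the ray is $(0,1,e^{i\vartheta})$. By the previous case, the only rigid frame that can contain it is $\{(1,0,0),(0,1,\pm e^{i\vartheta})\}$. All three rays are fixed by $PC$.

This proves the first three rows.

### B.2 The groups Σ(36), Σ(72) and Σ(216)

Here $\Delta$ is a characteristic subgroup, so (b) applies to $\bar\Gamma$. Up to conjugation, the linear part of $\bar\Gamma$ is:

- the dihedral group $\langle F,C\rangle$ of order eight, or $Z_8$, for $\Sigma(36)$;
- $\langle Q_8,C\rangle$ for $\Sigma(72)$;
- $GL(2,3)$ for $\Sigma(216)$.

The ray $(0,1,-1)$ is the isolated fixed point of the involution $P$. All nine involutions are conjugate, so every antiunitary element preserves the orbit of this ray. It therefore always conserves CP.

*Case 1: $K$ has no element of order four.* The linear part of $K$ then has order dividing six and fixes a line.

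For $\Sigma(216)$, $K$ is conjugate to a subgroup of $A\rtimes\langle E,P\rangle$, where $A$ consists of all diagonal matrices of cube roots of unity. Here $A'/A$ is generated by $(1,e^{2\pi i/9},e^{-2\pi i/9})$, so $\sigma=-1$. By the third row, CP is conserved.

For the other two groups, $K\subset\Delta\rtimes\langle P\rangle$. By B.1, the rigid alignments are the conjugates of $(0,1,-1)$ and the subsets of the four frames in (b). For each line, $\langle F,C\rangle$ contains a reflection acting on it as $-1$. This reflection permutes the corresponding frame cyclically, so its product with a suitable element of $\Delta$ fixes the frame pointwise. In contrast, an element of order eight fixes no line, so all twelve rays violate CP in the $Z_8$ case.

*Case 2: $K$ has an element of order four.* This element is conjugate in $\Sigma(216)$ to $F$, whose eigenvectors $(0,1,-1)$ and $(1\pm\sqrt3,1,1)$ are non-degenerate.

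The stabiliser of each of the last two is exactly $\langle F\rangle$. Indeed, one non-trivial element of $\Delta$ would generate all of $\Delta$ together with $F$, and $Q_8$ acts irreducibly on the plane of these two rays.

The eigenframe of $F$ is real. This settles $\Sigma(216)$, and $\Sigma(36)$ with $C$, since in both groups all $Z_4$ subgroups are conjugate.

In $\Sigma(72)$ there are three classes of $Z_4$ subgroups. Two of them are obtained from $\langle F\rangle$ by conjugation with ${\rm diag}(\omega^{\pm1},1,1)$, and every antiunitary element exchanges these two. The rays $(\omega^{\pm1}(1+\sqrt3),1,1)$ therefore violate CP. The rays with $1-\sqrt3$ in place of $1+\sqrt3$ lie in the same two orbits, by the action of $Q_8$.

In the $Z_8$ case, an antiunitary element normalising $\langle F\rangle$ commutes with $F$ up to a phase. Rescale $F$ to have eigenvalues $1,i,-i$. Its trace is then real and non-zero, so the phase is trivial. The element therefore exchanges the eigenvectors with eigenvalues $\pm i$, which are $(1\pm\sqrt3,1,1)$. Both violate CP.

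### B.3 The simple groups

By (c), a rigid alignment consists either of non-degenerate eigenvectors of one element $g$, or of at least two rays of the eigenframe of a Klein subgroup. To see this, note that an element of $K$ of order greater than two has no repeated eigenvalue. If there is no such element, $K$ is $Z_2$ or a Klein group.

An antiunitary element conjugates traces. For $A_5$ it therefore induces an inner automorphism, and for $PSL(2,7)$ the outer one. For $A_6$ it fixes the classes of order five, but it cannot be inner. Otherwise some antiunitary map would commute up to phases with the triple cover of $A_6$ in $SU(3)$. This cover is a perfect group, so the phases would be trivial. That is impossible, because the cover contains $\omega\mathbb 1$.

It follows that CP maps each $g$ to a conjugate of $g^{-1}$, except when $g$ has order three in $A_6$. Outside this exception, take $g\in SU(3)$. There is an antiunitary $\mathcal U\in\bar\Gamma$ with $\mathcal Ug\,\mathcal U^{-1}=\gamma g^{-1}$ for some phase $\gamma$.

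If ${\rm tr}\,g\neq0$, taking traces gives $\gamma=1$. For elements of order three in $A_5$ and $PSL(2,7)$ we also have $\gamma=1$, on taking $g$ in the unique isomorphic lift of the group to $SU(3)$. An antiunitary map that inverts $g$ preserves each eigenspace of $g$, so these alignments conserve CP.

Consider next an eigenvector of an element of order three in $A_6$. Its stabiliser has Sylow 3-subgroups of order three, since $Z_3\times Z_3$ lifts to the irreducible group $\Delta(27)$. All elements of order three in the stabiliser thus belong to one class of $A_6$. CP exchanges the two classes, so this ray violates CP.

Finally, the pointwise stabiliser of a Klein frame is the Klein group itself. For $PSL(2,7)$ and $A_6$, CP exchanges the two classes of Klein subgroups, so these frames violate CP. For $A_5$, the group $\bar\Gamma$ contains complex conjugation in the basis where $A_5$ is real, and this fixes every Klein frame. ∎
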